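\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\limspec}{\operatorname{lim\,spec}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\ba}{\boldsymbol{a}}
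\newcommand{\vmu}{\boldsymbol{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Plin}{\Phi_{\mathrm{lin}}}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fr}{\mathsf{r}}
\newcommand{\fs}{\mathsf{s}}

\begin{document}

\title{A short proof of the deformed semicircle law for ultra-wide neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the kernel matrices of a two-layer neural network with Gaussian weights, width $d_1$, and $n$ deterministic, nearly orthonormal inputs. Wang and Zhu proved that when $n\to\infty$ and $d_1/n\to\infty$, the spectrum of the centered and normalized conjugate kernel converges almost surely to a deformed semicircle law. We give a short, self-contained proof of their theorem at full strength. The only concentration tool is the Gaussian Poincar\'e inequality. The self-consistent equation comes from removing one \emph{centered} summand from the matrix. In this regime that is a small perturbation, so the Sherman--Morrison formula is not needed. The same equation holds exactly for a free semicircular element, and this identifies the limit. The corresponding law for the neural tangent kernel follows in a few more lines.
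\end{abstract}

\maketitle

\section{Introduction}

Two Gram matrices are attached to a neural network at random initialization. The \textit{conjugate kernel} (CK) is formed from the last hidden layer, and the \textit{neural tangent kernel} (NTK) from the gradients with respect to the weights. We consider them for the network
\[
f(X)=\frac{1}{\sqrt{d_1}}\ba^\top\sigma(WX),
\]
with deterministic data $X\in\R^{d_0\times n}$, Gaussian weights $W\in\R^{d_1\times d_0}$ and $\ba\in\R^{d_1}$, and an activation $\sigma$ acting entrywise. The rows $\y_1^\top,\dots,\y_{d_1}^\top$ of $Y:=\sigma(WX)$ are i.i.d., and the CK is $\frac1{d_1}Y^\top Y$. With $\Phi:=\E[\y_1\y_1^\top]$, its normalized fluctuation is
\begin{equation}\label{eq:A}
A_n:=\frac{1}{\sqrt{nd_1}}\left(Y^\top Y-\E[Y^\top Y]\right)=\sum_{r=1}^{d_1}\frac{\y_r\y_r^\top-\Phi}{\sqrt{nd_1}}.
\end{equation}
The main theorem of Wang and Zhu \cite[Theorem 2.1]{WZ24} states that in the \textit{ultra-wide regime} $d_1/n\to\infty$, the spectrum of $A_n$ follows a deformed semicircle law.

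Our purpose is to give a short proof of this theorem. Each summand in \eqref{eq:A} has mean zero and Frobenius norm of order $\sqrt{n/d_1}$. Removing one of them therefore changes the resolvent by $o(1)$ \emph{in the spectral norm}, which is false when $d_1\asymp n$. As a result, the resolvent identity and a variance bound are enough to derive the self-consistent equation. Apart from elementary analysis and probability, we use only the four textbook facts stated in Appendix~\ref{app}.

\subsection{Nonlinear random matrices from neural networks}
For $d_1\asymp n$, the limiting spectrum of the CK was found in \cite{PW17,LLC18,FW20}. The near-orthonormality condition on the data is due to Fan and Wang \cite{FW20}.

In \cite{WZ24} the nonlinearity is handled by three estimates. The first is a nonlinear Hanson--Wright inequality, deduced from a theorem of Adamczak \cite{Ada15}. The second is Gaussian concentration for traces of the resolvent. The third is an approximation of $\Phi$ in the spectral norm, which treats the Hermite components of low degree separately. We replace the first two by one application of the Poincar\'e inequality, whose use for resolvents is classical \cite{PS11}. The same inequality bounds $\|\Phi\|$. After that, an entrywise linearization of $\Phi$, of the kind used in \cite{FW20}, replaces the third.

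Our hypotheses on $\sigma$ and $X$ are somewhat weaker than those of \cite{WZ24}. We claim no novelty for this, since Chouard \cite[Section 3]{Cho23} has already approximated $\Phi$ in the spectral norm under such hypotheses.

\subsection{Sample covariance matrices with vanishing aspect ratio}
The semicircle law for \eqref{eq:A} with i.i.d.\ entries is due to Bai and Yin \cite{BY88}. Separable covariances are treated in \cite{Bao12,WP14}, and independent rows with dependent entries in \cite{Xie13} and \cite[Theorem 4.1]{WZ24}. The last two results assume that quadratic forms concentrate, as do \cite{BZ08,PP09,Yas16} in the proportional regime.

The argument of \cite{WZ24} is the closest to ours, and we keep its division into a general theorem and a verification of hypotheses. It removes the rank-one matrix $\y_r\y_r^\top$ by the Sherman--Morrison formula. One must then control a random denominator and extract the limit from the difference of two terms of order $\sqrt{d_1/n}$ \cite[Lemmas 4.3--4.5]{WZ24}. Neither issue arises when $\y_r\y_r^\top-\Phi$ is removed instead. To solve the limiting equations and identify their solution, \cite{WZ24} relies on \cite{BZ10,WP14} and on the asymptotic freeness of Wigner and deterministic matrices. Here both steps are done directly in Lemma~\ref{lem:free}.

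\subsection{Sums of independent and free variables}
Removing one centered summand is a familiar step in proofs of central limit theorems. Speicher \cite{Spe07} and Mai and Speicher \cite{MS12} applied it to resolvents of sums of free variables, and Lemma~\ref{lem:key} adapts this idea to \eqref{eq:A}. Describing a free convolution through the fixed point of a holomorphic map is also standard \cite{BB07}.

General sums of independent matrices with small summands can be compared with Gaussian matrices \cite{BvH24,Tro26}, and these in turn with operator-valued semicircular elements \cite{BBvH23}. Those theories give much more than a global law, and their proofs are much longer than the argument below. We do not use them.

\subsection{Preliminaries}
\subsubsection*{Notations}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\tr=\frac1n\Tr$. For a complex random variable, $\Var U:=\E|U-\E U|^2$. Throughout, $\xi\sim\N(0,1)$ and $\|g\|_{L^2}^2:=\E[g(\xi)^2]$. The dimensions $d_0,d_1$ are functions of $n$, and $C$ denotes constants independent of $n$. The notation $\limspec M_n=\nu$ means that the empirical eigenvalue distribution of $M_n$ tends weakly to $\nu$. The Stieltjes transform of $\nu$ is $\int(x-z)^{-1}d\nu(x)$, for $z$ in the open upper half-plane $\C^+$. For real symmetric $M,M'$ and $v:=\Im z>0$,
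\begin{equation}\label{eq:res}
\|(M-z)^{-1}\|\le v^{-1},\qquad (M-z)^{-1}-(M'-z)^{-1}=(M'-z)^{-1}(M'-M)(M-z)^{-1}.
\end{equation}

\begin{assumption}\label{as:W}
All entries of $W$ and $\ba$ are independent standard Gaussian variables.
\end{assumption}

\begin{assumption}\label{as:sigma}
The function $\sigma$ is $\lambda_\sigma$-Lipschitz, with $\E[\sigma(\xi)]=0$ and $\E[\sigma(\xi)^2]=1$. We set $b_\sigma:=\E[\sigma'(\xi)]$ and $a_\sigma:=\E[\sigma'(\xi)^2]$.
\end{assumption}

\begin{assumption}\label{as:X}
Let $\x_1,\dots,\x_n$ be the columns of $X$, and put $G:=X^\top X$ and $t_i:=|\|\x_i\|-1|$. As $n\to\infty$:
\begin{enumerate}[(a)]
\item $n/d_1\to0$;
\item $X$ is $(\eps_n,B)$-orthonormal for a fixed $B$ and some $\eps_n\to0$, which means that
\[
\max_i t_i\le\eps_n,\qquad \max_{i\ne j}|G_{ij}|\le\eps_n,\qquad \sum_{i=1}^n t_i^2\le B^2,\qquad \|X\|\le B;
\]
\item $\limspec G=\mu_0$ for a probability measure $\mu_0$.
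\end{enumerate}
\end{assumption}

Let $h_0,h_1,\dots$ be the Hermite polynomials, normalized so that $\|h_k\|_{L^2}=1$, and let $\zeta_k(g):=\E[g(\xi)h_k(\xi)]$. Gaussian integration by parts gives $\zeta_1(\sigma)=b_\sigma$, so $b_\sigma^2\le1$. Write $G^{\odot k}$ for the $k$-th entrywise power of $G$. The explicit centering matrix of \cite{WZ24} is
\begin{equation}\label{eq:Phi0}
\Phi_0:=\vmu\vmu^\top+\Id+\sum_{k=1}^3\zeta_k(\sigma)^2\left(G^{\odot k}-\Id\right),\qquad \vmu:=\sqrt2\,\zeta_2(\sigma)\big(\|\x_i\|-1\big)_{i=1}^n.
\end{equation}

\begin{definition}[Free multiplicative convolution {\cite[Lecture 14]{NS06}}]\label{def:free}
Let $\mu_s$ be the semicircle law of variance one, and let $\nu$ be a compactly supported probability measure on $[0,\infty)$. In a tracial $C^*$-probability space $(\mathcal A,\tau)$, take free self-adjoint elements $\fs$ and $\phi\ge0$ with laws $\mu_s$ and $\nu$. Then $\mu_s\boxtimes\nu$ is the law of $\phi^{1/2}\fs\phi^{1/2}$.
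\end{definition}

\section{Main results}

Let $\tilde\mu_0$ be the image of $\mu_0$ under the map $x\mapsto 1-b_\sigma^2+b_\sigma^2x$.

\begin{theorem}[Deformed semicircle law for the CK]\label{thm:CK}
Under Assumptions \ref{as:W}--\ref{as:X}, almost surely
\[
\limspec A_n=\mu:=\mu_s\boxtimes\tilde\mu_0 .
\]
If in addition $d_1\eps_n^2/n\to0$, then almost surely
\begin{equation}\label{eq:second}
\limspec\sqrt{\frac{d_1}{n}}\left(\frac1{d_1}Y^\top Y-\Phi_0\right)=\mu .
\end{equation}
For each $z\in\C^+$, the Stieltjes transform $m$ of $\mu$ is determined by
\begin{equation}\label{eq:sce}
m(z)+\int\frac{d\tilde\mu_0(x)}{z+\beta(z)x}=0,\qquad \beta(z)+\int\frac{x\,d\tilde\mu_0(x)}{z+\beta(z)x}=0,
\end{equation}
where the second equation has exactly one solution $\beta(z)\in\C^+$.
\end{theorem}

\begin{remark}[Comparison of hypotheses]\label{rem:compare}
Theorem~\ref{thm:CK} contains \cite[Theorem 2.1]{WZ24}. That theorem assumes, besides our hypotheses, extra regularity of $\sigma$, that $n\eps_n^4\to0$, and that $\mu_0$ is non-degenerate. It asserts \eqref{eq:second} when $d_1\eps_n^4\to0$, and this implies our condition. Indeed, for large $n$ all entries of $G-\Id$ are at most $3\eps_n$ in absolute value. Since a non-degenerate $\mu_0$ differs from $\delta_1$,
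\[
9n\eps_n^2\ge\tr(G-\Id)^2\longrightarrow\int(x-1)^2d\mu_0(x)>0 .
\]
Thus $1/n=O(\eps_n^2)$, and $d_1\eps_n^2/n=O(d_1\eps_n^4)\to0$.
\end{remark}

The NTK is $H:=\frac1{d_1}Y^\top Y+K$, where, with $\w_r^\top$ the $r$-th row of $W$,
\[
K_{ij}:=\frac{G_{ij}}{d_1}\sum_{r=1}^{d_1}a_r^2\,\sigma'(\w_r^\top\x_i)\,\sigma'(\w_r^\top\x_j).
\]
Put $\Psi_0:=a_\sigma\Id+\sum_{k=0}^2\zeta_k(\sigma')^2(G^{\odot(k+1)}-\Id)$. By Remark~\ref{rem:compare}, the next statement contains \cite[Theorem 2.2]{WZ24}.

\begin{theorem}[Deformed semicircle law for the NTK]\label{thm:NTK}
Under Assumptions \ref{as:W}--\ref{as:X}, almost surely $\limspec\sqrt{d_1/n}\,(H-\E H)=\mu$. Suppose also that $d_1\eps_n^2/n\to0$, and that $\sigma$ either has a bounded second derivative or is affine on each of $(-\infty,0]$ and $[0,\infty)$. Then the same holds with $\Phi_0+\Psi_0$ in place of $\E H$.
\end{theorem}

The non-asymptotic bounds and the regression results of \cite{WZ24} are separate statements, which we neither use nor reprove.

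\subsubsection*{Organization of the paper}
Section~\ref{sec:var} contains the variance bounds, and Section~\ref{sec:general} proves the limiting law for general independent rows. Section~\ref{sec:proof} linearizes $\Phi$ and deduces the two theorems. The standard facts we quote are collected in Appendix~\ref{app}.

\section{Variance bounds from the Poincar\'e inequality}\label{sec:var}

\begin{lemma}\label{lem:var}
Suppose Assumptions \ref{as:W} and \ref{as:sigma} hold. Let $L:=\lambda_\sigma\|X\|$, $v:=\Im z>0$ and $R:=(A_n-z)^{-1}$. For deterministic $\bu\in\R^n$ and $D\in\C^{n\times n}$ with $\|\bu\|\le1$ and $\|D\|\le1$,
\begin{equation}\label{eq:var}
\Var(\bu^\top\y_1)\le L^2,\qquad \Var(\y_1^\top D\y_1)\le4L^2\Tr\Phi,\qquad \Var(\tr DR)\le\frac{4L^2\Tr\Phi}{v^4n^3}.
\end{equation}
\end{lemma}

\begin{proof}
The map $W\mapsto Y$ is $L$-Lipschitz in the Frobenius norm. Let $F=F(Y)$ be any of the three smooth functions in \eqref{eq:var}. Lemma~\ref{lem:poincare} and the chain rule, applied to the real and imaginary parts of $F$, give
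\[
\Var F\le L^2\sum_{r=1}^{d_1}\E\|\nabla_{\y_r}F\|^2 .
\]
The first two functions depend only on $\y_1$, and their gradients are $\bu$ and $(D+D^\top)\y_1$. For the third, \eqref{eq:res} gives
\[
\nabla_{\y_r}\tr DR=-\frac{(M+M^\top)\y_r}{n\sqrt{nd_1}},\qquad M:=RDR,\quad \|M\|\le v^{-2}.
\]
All three bounds follow, since $\E\|\y_r\|^2=\Tr\Phi$.
\end{proof}

\section{Limiting law for sums of centered outer products}\label{sec:general}

In this section $\y_1,\dots,\y_d$ are arbitrary i.i.d.\ vectors in $\R^n$ with $\E\|\y_1\|^4<\infty$. They need not have mean zero. We define $\Phi$ and $A_n$ as in \eqref{eq:A}, with $d$ in place of $d_1$, and put $R:=(A_n-z)^{-1}$. The following is a form of \cite[Theorem 4.1]{WZ24}.

\begin{theorem}\label{thm:general}
Let $n\to\infty$ with $\gamma:=n/d\to0$, $\|\Phi\|\le C$ and $\limspec\Phi=\nu\ne\delta_0$. Suppose that
\begin{equation}\label{eq:H1}
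\kappa_n:=\frac1{n^2}\sup_{D\in\C^{n\times n},\ \|D\|\le1}\Var(\y_1^\top D\y_1)\longrightarrow0,
\end{equation}
and that for every $z\in\C^+$ and $j\in\{0,1\}$,
\begin{equation}\label{eq:H2}
\tr\Phi^jR-\E\tr\Phi^jR\longrightarrow0\quad\text{almost surely}.
\end{equation}
Then $\limspec A_n=\mu_s\boxtimes\nu$ almost surely.
\end{theorem}

The proof rests on a single equation. It holds approximately for $R$ (Lemma~\ref{lem:key}) and exactly for the resolvent of $\phi^{1/2}\fs\phi^{1/2}$ (Lemma~\ref{lem:free}). Constants in this section may depend on $z$.

\begin{lemma}\label{lem:key}
Under the hypotheses of Theorem~\ref{thm:general}, fix $z\in\C^+$ and let $\beta_n:=\E\tr\Phi R$. For deterministic $D\in\C^{n\times n}$ with $\|D\|\le C$,
\begin{equation}\label{eq:key}
\E\tr\big[D\big(\Id+(z+\beta_n\Phi)R\big)\big]\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\y:=\y_1$ and set
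\[
Z:=\frac{\y\y^\top-\Phi}{\sqrt{nd}},\qquad Q:=(A_n-Z-z)^{-1},\qquad q:=\frac{\|\y\|^2+\Tr\Phi}{n}.
\]
Then $Q$ is independent of $\y$. Moreover $\E Z=0$, $\|Z\|_F\le\sqrt\gamma\,q$, $\E q\le C$ and $\Var q\le\kappa_n$. By \eqref{eq:res},
\begin{equation}\label{eq:RQ}
R=Q-QZR,\qquad \|R-Q\|\le C\min\{1,\sqrt\gamma\,q\}.
\end{equation}
We have $\Id+zR=A_nR$, the $d$ summands of $A_n$ are exchangeable, and $\E[ZQ]=0$. This gives the exact identity
\begin{equation}\label{eq:exact}
\E\tr[D(\Id+zR)]=d\,\E\tr[DZR]=-d\,\E\tr[DZQZR].
\end{equation}

Replace the last factor $R$ by $Q$. By \eqref{eq:RQ} and $q^2\le2(q-\E q)^2+2(\E q)^2$, the error is at most
\[
\frac{C}{\gamma}\,\E\big[\|Z\|_F^2\,\|R-Q\|\big]\le C\,\E\big[q^2\min\{1,\sqrt\gamma\,q\}\big]\le C\big(\Var q+\sqrt\gamma\,(\E q)^3\big)\longrightarrow0 .
\]
Now integrate over $\y$ with $Q$ fixed. Since $nd\,\E_\y[ZQZ]=\E_\y[\y\y^\top Q\y\y^\top]-\Phi Q\Phi$,
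\begin{align*}
d\,\E_\y\tr[DZQZQ]&=\E_\y\left[\frac{\y^\top Q\y}{n}\cdot\frac{\y^\top QD\y}{n}\right]-\frac1n\tr[D\Phi Q\Phi Q]\\
&=\tr[\Phi Q]\,\tr[D\Phi Q]+O\left(\kappa_n+n^{-1}\right).
\end{align*}
In the second line, the covariance of the two quadratic forms was bounded by Cauchy--Schwarz and \eqref{eq:H1}.

Finally, $\E\|R-Q\|\le C\sqrt\gamma\to0$ by \eqref{eq:RQ}, and $\E|\tr\Phi R-\beta_n|\to0$ by \eqref{eq:H2} and bounded convergence. Hence \eqref{eq:exact} equals $-\beta_n\E\tr[D\Phi R]+o(1)$, which is \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:free}
Let $\nu\ne\delta_0$ be a compactly supported probability measure on $[0,\infty)$, and let $z\in\C^+$. The map
\[
T(\beta):=-\int\frac{x\,d\nu(x)}{z+\beta x},\qquad \Im\beta\ge0,
\]
has exactly one fixed point $\beta(z)$, and $\beta(z)\in\C^+$. The Stieltjes transform of $\mu_s\boxtimes\nu$ at $z$ equals $-\int(z+\beta(z)x)^{-1}d\nu(x)$.
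\end{lemma}

\begin{proof}
Since $\Im(z+\beta x)\ge\Im z$ and $\nu\ne\delta_0$, the map $T$ is bounded and takes values in $\C^+$. By the Schwarz lemma, a holomorphic self-map of $\C^+$ with two fixed points is the identity, which is unbounded. So $T$ has at most one fixed point.

With $\fs,\phi$ as in Definition~\ref{def:free}, put $\fa:=\phi^{1/2}\fs\phi^{1/2}$, $\fr:=(\fa-z)^{-1}$ and $\beta:=\tau(\phi\fr)$. Then $\Im\beta=(\Im z)\,\tau(\phi^{1/2}\fr\fr^*\phi^{1/2})\ge0$. Let $D$ be a continuous function of $\phi$. Lemma~\ref{lem:ibp}, with $c_0=\dots=c_{k-1}=\phi$ and $c_k=\phi D$, reads
\[
\tau(D\fa^{k+1})=\sum_{j=1}^{k}\tau(\phi\fa^{j-1})\,\tau(D\phi\fa^{k-j}),\qquad k\ge0 .
\]
For $|z|>\|\fa\|$ we have $\fr=-\sum_{k\ge0}z^{-k-1}\fa^k$, and summation gives $\tau(D\fa\fr)=-\tau(\phi\fr)\,\tau(D\phi\fr)$. For each fixed $D$, this extends to all $z\in\C^+$ by analyticity. As $\fa\fr=1+z\fr$, we obtain
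\[
\tau\big[D\big(1+(z+\beta\phi)\fr\big)\big]=0 .
\]
The choice $D=\phi(z+\beta\phi)^{-1}$ gives $\beta=T(\beta)$. The choice $D=(z+\beta\phi)^{-1}$ gives the stated formula for the Stieltjes transform $\tau(\fr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $z\in\C^+$. The sequence $\beta_n$ is bounded, and $\Im\beta_n\ge0$ because $\Phi$ is positive semidefinite. For $j=0,1$, the matrices $D=\Phi^j(z+\beta_n\Phi)^{-1}$ therefore have bounded norm, and \eqref{eq:key} becomes
\begin{equation}\label{eq:limit}
\E\tr\Phi^jR+\tr\big[\Phi^j(z+\beta_n\Phi)^{-1}\big]\longrightarrow0 .
\end{equation}
Suppose $\beta_n\to\beta_*$ along a subsequence. Then $x^j/(z+\beta_nx)$ converges uniformly on $[0,C]$, so the second term of \eqref{eq:limit} tends to $\int x^j(z+\beta_*x)^{-1}d\nu(x)$. For $j=1$ this says that $\beta_*=T(\beta_*)$. By Lemma~\ref{lem:free}, the whole sequence $\beta_n$ thus tends to $\beta(z)$. The case $j=0$ then shows that $\E\tr R$ tends to the Stieltjes transform of $\mu_s\boxtimes\nu$. By \eqref{eq:H2}, so does $\tr R$, almost surely and simultaneously for all $z$ in a countable dense subset of $\C^+$. Lemma~\ref{lem:stieltjes} completes the proof.
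\end{proof}

\section{Proofs of Theorems \ref{thm:CK} and \ref{thm:NTK}}\label{sec:proof}

It remains to find the spectrum of $\Phi$. We compare both $\Phi$ and $\Phi_0$ with
\[
\Plin:=b_\sigma^2G+(1-b_\sigma^2)\Id .
\]
We take $n$ so large that $\eps:=\eps_n\le1/2$. Constants in the entrywise estimates depend only on $\sigma$ and $B$.

\begin{lemma}\label{lem:Phi}
Under Assumptions \ref{as:W}--\ref{as:X},
\[
\|\Phi\|\le2\lambda_\sigma^2B^2,\qquad \|\Phi-\Plin\|_F+\|\Phi_0-\Plin\|_F\le C\eps\sqrt n .
\]
\end{lemma}

\begin{proof}
Let $\sigma_i(x):=\sigma(\|\x_i\|x)$. The Lipschitz property gives $\|\sigma_i-\sigma\|_{L^2}\le\lambda_\sigma t_i$, and hence
\begin{equation}\label{eq:coef}
|\zeta_0(\sigma_i)|\le\lambda_\sigma t_i,\qquad \zeta_1(\sigma_i)=b_\sigma+O(\eps),\qquad \Phi_{ii}=\|\sigma_i\|_{L^2}^2=1+O(\eps).
\end{equation}
In particular $\|\E\y_1\|^2=\sum_i\zeta_0(\sigma_i)^2\le\lambda_\sigma^2B^2$. For a unit vector $\bu$, the first bound in \eqref{eq:var} now gives
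\[
\bu^\top\Phi\bu=\Var(\bu^\top\y_1)+(\bu^\top\E\y_1)^2\le2\lambda_\sigma^2B^2 .
\]

For $i\ne j$, put $\rho:=G_{ij}/(\|\x_i\|\|\x_j\|)=(1+O(\eps))G_{ij}$. By Lemma~\ref{lem:mehler}, $\Phi_{ij}=\sum_{k\ge0}\zeta_k(\sigma_i)\zeta_k(\sigma_j)\rho^k$. By \eqref{eq:coef}, the term $k=0$ is $O(\eps t_i)$ and the term $k=1$ is $(b_\sigma^2+O(\eps))G_{ij}$. By Cauchy--Schwarz, the other terms contribute at most $\rho^2\|\sigma_i\|_{L^2}\|\sigma_j\|_{L^2}=O(\eps|G_{ij}|)$. Therefore
\begin{equation}\label{eq:entry}
|(\Phi-\Plin)_{ij}|\le C\eps\,(|G_{ij}|+t_i).
\end{equation}
This also holds for $i=j$, since both diagonal entries are $1+O(\eps)$ and $G_{ii}\ge1/4$. By \eqref{eq:Phi0},
\[
\Phi_0-\Plin=\vmu\vmu^\top+\zeta_2(\sigma)^2(G^{\odot2}-\Id)+\zeta_3(\sigma)^2(G^{\odot3}-\Id).
\]
The entries of the first term are $O(\eps t_i)$ and those of the other two are $O(\eps|G_{ij}|)$, so \eqref{eq:entry} holds for $\Phi_0$ as well. Now square and sum over $i,j$, using $\|G\|_F^2\le nB^4$ and $\sum_{i,j}t_i^2\le nB^2$.
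\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CK}]
By \eqref{eq:res} and Cauchy--Schwarz,
\[
\left|\tr(M-z)^{-1}-\tr(M'-z)^{-1}\right|\le\frac{\|M-M'\|_F}{v^2\sqrt n}.
\]
In view of Lemma~\ref{lem:stieltjes}, a symmetric perturbation of Frobenius norm $o(\sqrt n)$ does not change a limiting spectrum. Call such a perturbation \emph{negligible}.

By Lemma~\ref{lem:Phi}, $\|\Phi\|$ is bounded and $\Phi-\Plin$ is negligible, so $\limspec\Phi=\limspec\Plin=\tilde\mu_0$. This measure has mean $\lim\tr\Phi=1$, so it is not $\delta_0$. Since $\Tr\Phi\le Cn$, the second bound in \eqref{eq:var} gives \eqref{eq:H1}. The third gives $\Var(\tr\Phi^jR)=O(n^{-2})$, and \eqref{eq:H2} follows from Chebyshev's inequality and the Borel--Cantelli lemma. Theorem~\ref{thm:general} yields $\limspec A_n=\mu$ almost surely, and Lemma~\ref{lem:free} yields \eqref{eq:sce}.

The matrix in \eqref{eq:second} differs from $A_n$ by $\sqrt{d_1/n}\,(\Phi-\Phi_0)$. By Lemma~\ref{lem:Phi}, this difference has Frobenius norm at most $C\eps_n\sqrt{d_1}$. It is therefore negligible when $d_1\eps_n^2/n\to0$.
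\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NTK}]
Let $\Psi:=\E K$. The entry $(K-\Psi)_{ij}$ is $G_{ij}$ times an average of $d_1$ i.i.d.\ centered variables with bounded fourth moments, so $\E(K-\Psi)_{ij}^4\le CG_{ij}^4/d_1^2$. By Minkowski's inequality,
\[
\E\left[\left(\frac{d_1}{n^2}\|K-\Psi\|_F^2\right)^2\right]\le\frac{C\|G\|_F^4}{n^4}\le\frac C{n^2}.
\]
This is summable, so $\sqrt{d_1/n}\,(K-\Psi)$ is almost surely negligible. The first claim follows from Theorem~\ref{thm:CK}.

For the second claim, let $g_i(x):=\sigma'(\|\x_i\|x)$. Either condition on $\sigma$ gives $\|g_i-\sigma'\|_{L^2}\le C\eps$. Thus $\Psi_{ii}=G_{ii}\|g_i\|_{L^2}^2=a_\sigma+O(\eps)$, and for $i\ne j$ Lemma~\ref{lem:mehler} gives
\[
\Psi_{ij}=G_{ij}\big(\zeta_0(g_i)\zeta_0(g_j)+O(\eps)\big)=G_{ij}\big(b_\sigma^2+O(\eps)\big).
\]
The entries of $\Psi_0$ have the same form, because $\zeta_0(\sigma')=b_\sigma$. Hence $\|\Psi-\Psi_0\|_F\le C\eps\sqrt n$. Together with Lemma~\ref{lem:Phi}, this shows that $\sqrt{d_1/n}\,(\E H-\Phi_0-\Psi_0)$ is negligible.
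\end{proof}

\appendix

\section{Standard lemmas}\label{app}

\begin{lemma}[Gaussian Poincar\'e inequality, {\cite[Section 4.1]{BGL14}}]\label{lem:poincare}
If $\w$ is a standard Gaussian vector in $\R^N$ and $F:\R^N\to\R$ is locally Lipschitz with $\E F(\w)^2<\infty$, then $\Var F(\w)\le\E\|\nabla F(\w)\|^2$.
\end{lemma}

\begin{lemma}[Mehler's formula, {\cite[Section 11.2]{OD14}}]\label{lem:mehler}
Let $\xi,\xi'$ be jointly Gaussian, each with law $\N(0,1)$, and with correlation $\rho$. If $\|g\|_{L^2}$ and $\|\tilde g\|_{L^2}$ are finite, then $\E[g(\xi)\tilde g(\xi')]=\sum_{k\ge0}\zeta_k(g)\zeta_k(\tilde g)\rho^k$.
\end{lemma}

\begin{lemma}[Stieltjes continuity theorem, {\cite[Theorem B.9]{BS10}}]\label{lem:stieltjes}
Probability measures $\nu_n$ on $\R$ converge weakly to a probability measure $\nu$ if and only if their Stieltjes transforms converge to that of $\nu$ pointwise on $\C^+$. Convergence on a dense subset suffices, since these transforms are equicontinuous.
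\end{lemma}

\begin{lemma}[Semicircular integration by parts]\label{lem:ibp}
Let $\fs$ have law $\mu_s$ and be free from a unital subalgebra containing $c_0,\dots,c_k$. Then
\[
\tau(\fs c_0\fs c_1\cdots\fs c_k)=\sum_{j=1}^k\tau(c_0\fs c_1\cdots\fs c_{j-1})\,\tau(c_j\fs c_{j+1}\cdots\fs c_k).
\]
\end{lemma}

\begin{proof}
Expand the left side as a sum of products of free cumulants over non-crossing partitions \cite[Lecture 11]{NS06}. Mixed cumulants vanish, and the only nonzero cumulant of $\fs$ is the second, which equals $1$. So the first $\fs$ forms a block with exactly one other $\fs$, say the one preceding $c_j$. The letters inside and outside this pair are partitioned independently, and the two sums give the two factors.
\end{proof}

\end{document}
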